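\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of dispersion for the hyperbolic Landau Hamiltonian]{A Short Proof of Dispersion for the Landau Hamiltonian on the Hyperbolic Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Wang, Zhang and Zheng showed that the Schr\"odinger flow in a constant magnetic field $B$ on the hyperbolic plane disperses on its absolutely continuous subspace. The rate is $|t|^{-1}$ for small times. For large times it is $|t|^{-3/2}$ if $B\notin\frac12+\mathbb Z$, and $|t|^{-1/2}$ otherwise. We give a short proof for every real $B$. A formula of Mehler type writes the kernel as an integral of a free one-dimensional Schr\"odinger wave over a finite interval, and the field enters the weight only through a cosine. The three rates then follow from van der Corput's lemma and two integrations by parts. No analysis of the Landau levels or of the resonances is needed.
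\end{abstract}

\maketitle

\section{Introduction}

On the Euclidean plane, a nonzero constant magnetic field traps a quantum particle: the Landau Hamiltonian has only eigenvalues, and its propagator does not decay. On the hyperbolic plane, part of the spectrum is continuous however strong the field is. Let
\[
 \mathbb H=\{z=x+iy:y>0\},\qquad ds^2=y^{-2}(dx^2+dy^2),\qquad d\omega=y^{-2}\,dx\,dy,
\]
and write $d(z,z')$ for the distance. For $B\in\mathbb R$, the Landau Hamiltonian
\begin{equation}\label{eq:H}
 H_B=-y^2\Bigl(\partial_x-i\frac By\Bigr)^2-y^2\partial_y^2
\end{equation}
is essentially self-adjoint on $C_c^\infty(\mathbb H)\subset L^2(\mathbb H,d\omega)$ \cite{Shubin}. Its spectral theory is classical \cite{Fay,Comtet}. Put $E_*=B^2+\frac14$. Below $E_*$ lie the Landau levels $E_*-(|B|-n-\frac12)^2$, indexed by the integers $0\le n<|B|-\frac12$. On $[E_*,\infty)$ the spectrum is purely absolutely continuous, and we denote the corresponding projection by $P_{ac}$.

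For $B=0$, dispersive estimates are due to Banica \cite{Banica} and Anker--Pierfelice \cite{AP}. The general case was settled by Guo, Wang, Zhang and Zheng \cite[Theorem~1.1]{GWZZ}. The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}\label{thm:main}
For every $B\in\mathbb R$ there is a constant $C_B$ such that
\[
 \|e^{-itH_B}P_{ac}\|_{L^1(\mathbb H)\to L^\infty(\mathbb H)}\le C_B\times
 \begin{cases}
 |t|^{-1},&0<|t|\le1,\\
 |t|^{-3/2},&|t|\ge1,\quad B\notin\frac12+\mathbb Z,\\
 |t|^{-1/2},&|t|\ge1,\quad B\in\frac12+\mathbb Z.
 \end{cases}
\]
\end{theorem}

The proof in \cite{GWZZ}, the only earlier one known to us, starts from the closed formula for the heat kernel at distance $r$. This is an integral over $\rho>r$ whose weight contains a hyperbolic cosine and behaves like $e^{(|B|-1/2)\rho}$. The Landau projections are computed as residues of the resolvent and subtracted. A generating function and uniform bounds for Jacobi polynomials then show that the growing terms cancel. At half-integer fields, one more term is subtracted and the estimates are repeated.

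We use an integral over $0<\rho<r$ instead. On this side of $r$ the hyperbolic cosine becomes an ordinary cosine, so there is no growth to cancel. For the proof we quote only two results: van der Corput's lemma, and Fay's formula for the spectral measure of $H_B$. The latter is an exact identity with no estimate in it, and is also an input to \cite{GWZZ}. We use neither the heat kernel formula nor the case $B=0$.

\begin{remark}
The individual tools have precedents. Lemma~\ref{lem:mehler} is a special case of Koornwinder's Mehler-type formula for Jacobi functions \cite{Koornwinder}; we include a direct proof. For $B=0$ it is the Mehler--Dirichlet formula, which Wei \cite{Wei} recently used in proving frequency-localized dispersive bounds. Writing eigenfunctions as Fourier transforms in the spectral variable, so as to reduce to the free line, is a standard device for one-dimensional Schr\"odinger operators \cite{GS,EKMT}. Finally, our cut at $\rho^2=r^2-|t|$ mirrors the cut at $\rho^2=r^2+|t|$ in \cite{AP,GWZZ}.
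\end{remark}

Section~\ref{sec:prelim} contains the one-dimensional estimates. Section~\ref{sec:spectral} recalls the spectral measure and proves the Mehler formula. The kernel is estimated in Section~\ref{sec:kernel}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\tau=\varepsilon+it$ with $\varepsilon>0$ and $t\ne0$. Constants implicit in $\lesssim$ may depend on $B$ and on the fixed functions $h$ and $g$ below, but never on $\varepsilon,t,r,\rho$. For a continuous function $f$ of polynomial growth, set
\[
 T_\tau[f](\rho)=\int_{\mathbb R}e^{-\tau\nu^2+i\nu\rho}f(\nu)\,d\nu .
\]
This is a free Schr\"odinger wave on the line, regularized by $\varepsilon$.

Van der Corput's lemma \cite[Chapter~VIII, \S1.2]{Stein} states that, for smooth real $\phi$ with $|\phi''|\ge\lambda>0$ on $[p,q]$ and for $\psi\in C^1[p,q]$,
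\[
 \Bigl|\int_p^q e^{i\phi}\psi\,d\nu\Bigr|\le C\lambda^{-1/2}\Bigl(|\psi(q)|+\int_p^q|\psi'|\,d\nu\Bigr),
\]
with an absolute constant $C$. Take $\phi=-t\nu^2+\nu\rho$ and $\psi=e^{-\varepsilon\nu^2}f$, with $f\in C^1(\mathbb R)$, and let the interval exhaust $\mathbb R$. Since $e^{-\varepsilon\nu^2}$ has total variation $2$, we get
\begin{equation}\label{eq:vdc}
 |T_\tau[f](\rho)|\lesssim|t|^{-1/2}\bigl(\|f\|_{L^\infty}+\|f'\|_{L^1}\bigr).
\end{equation}

\begin{lemma}\label{lem:line}
Let $h$ be a smooth function on $\mathbb R$ whose derivative is a Schwartz function. Then $v=T_\tau[h]$ satisfies $v'=iT_\tau[\nu h]$ and
\begin{equation}\label{eq:v}
 |v(\rho)|\lesssim|t|^{-1/2},\qquad
 |v'(\rho)|\lesssim|t|^{-3/2}\bigl(|\rho|+\min\{1,|t|^{1/2}\}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The function $h$ is bounded, so we may differentiate under the integral, and the first bound is \eqref{eq:vdc}. Since $\nu e^{-\tau\nu^2}=-(2\tau)^{-1}\partial_\nu e^{-\tau\nu^2}$, integration by parts gives
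\[
 T_\tau[\nu h](\rho)=\frac1{2\tau}\bigl(i\rho\,v(\rho)+T_\tau[h'](\rho)\bigr).
\]
Now $|\tau|\ge|t|$, and $|T_\tau[h']|\lesssim\min\{|t|^{-1/2},1\}$ by \eqref{eq:vdc} and the integrability of $h'$. The second bound follows.
\end{proof}

\section{Spectral theory of the Landau Hamiltonian}\label{sec:spectral}

\subsection{The spectral measure}

Let $F(\alpha,\beta;\gamma;\zeta)=\sum_{k\ge0}\frac{(\alpha)_k(\beta)_k}{(\gamma)_k\,k!}\zeta^k$ be the Gauss hypergeometric series. With $s=\frac12+i\nu$, define
\begin{align}
 \varphi_\nu(r)&=\cosh^{-2s}(r/2)\,F\bigl(s-B,s+B;1;\tanh^2(r/2)\bigr),\label{eq:phi}\\
 h_B(\nu)&=\frac{\sinh2\pi\nu}{\cosh2\pi\nu+\cos2\pi B}.\label{eq:hB}
\end{align}
Let $\Phi_B(z,z')=\exp\bigl(iB[\pi-2\operatorname{Arg}(z-\bar z')]\bigr)$ be the magnetic phase. We only need that $|\Phi_B|=1$.

\begin{proposition}[Fay {\cite[Theorem~1.4]{Fay}}; see also \cite{Comtet}]\label{prop:fay}
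For every $B\in\mathbb R$, the spectral measure of $H_B$ on the range of $P_{ac}$, parametrized by $E=E_*+\nu^2$ with $\nu>0$, has the kernel
\[
 \frac1{2\pi}\,\Phi_B(z,z')\,\varphi_\nu\bigl(d(z,z')\bigr)\,\nu h_B(\nu)\,d\nu .
\]
In particular, for $\operatorname{Re}\tau>0$ and $f\in C_c^\infty(\mathbb H)$,
\begin{equation}\label{eq:semigroup}
 e^{-\tau(H_B-E_*)}P_{ac}f(z)=\int_{\mathbb H}\Phi_B(z,z')\,k_\tau\bigl(d(z,z')\bigr)f(z')\,d\omega(z'),
\end{equation}
where
\begin{equation}\label{eq:k}
 k_\tau(r)=\frac1{2\pi}\int_0^\infty e^{-\tau\nu^2}\varphi_\nu(r)\,\nu h_B(\nu)\,d\nu .
\end{equation}
\end{proposition}

To make the normalization easy to check, we recall where it comes from. For $\operatorname{Re}s>\frac12$, away from the Landau levels, the resolvent $(H_B-B^2-s(1-s))^{-1}$ has kernel $\Phi_BG_s(r)$, where
\[
 G_s(r)=\frac{\Gamma(s-B)\Gamma(s+B)}{4\pi\Gamma(2s)}\cosh^{-2s}(r/2)\,F\bigl(s-B,s+B;2s;\cosh^{-2}(r/2)\bigr).
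\]
The connection formula \cite[Eq.~(20)]{Fay} reads $G_{1/2-i\nu}-G_{1/2+i\nu}=\frac i2h_B(\nu)\varphi_\nu$. Stone's formula multiplies this jump by $dE/(2\pi i)=\nu\,d\nu/(\pi i)$, which gives the measure above.

\subsection{A Mehler formula}

Fix $r>0$. For $|\rho|<r$, put
\[
 a(\rho)=\frac1{\sqrt{2\cosh r-2\cosh\rho}},\qquad
 \theta(\rho)=\arccos\frac{\cosh(\rho/2)}{\cosh(r/2)},\qquad
 A(\rho)=a(\rho)\cos\bigl(2B\theta(\rho)\bigr).
\]
These functions are smooth and even on $(-r,r)$. We suppress their dependence on $r$.

\begin{lemma}\label{lem:mehler}
For all real $B$ and $\nu$,
\begin{equation}\label{eq:mehler}
 \varphi_\nu(r)=\frac2\pi\int_0^r\cos(\nu\rho)\,A(\rho)\,d\rho .
\end{equation}
\end{lemma}

\begin{proof}
Let $w=\cosh(r/2)+e^{i\alpha}\sinh(r/2)$, a point of the right half-plane. With principal powers, the binomial series gives
\[
 w^{-\beta}=\cosh^{-\beta}(r/2)\sum_{k\ge0}\frac{(\beta)_k}{k!}\bigl(-e^{i\alpha}\tanh(r/2)\bigr)^k,
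\]
and similarly for $\bar w$. By \eqref{eq:phi} and the orthogonality of the functions $e^{ik\alpha}$,
\[
 \varphi_\nu(r)=\frac1{2\pi}\int_{-\pi}^{\pi}w^{-(s-B)}\,\bar w^{-(s+B)}\,d\alpha
 =\frac1\pi\int_0^\pi|w|^{-2s}\cos(2B\operatorname{Arg}w)\,d\alpha .
\]
Substitute $e^\rho=|w|^2=\cosh r+\sinh r\cos\alpha$. As $\alpha$ goes from $0$ to $\pi$, $\rho$ decreases from $r$ to $-r$, and
\[
 e^\rho\Bigl|\frac{d\rho}{d\alpha}\Bigr|=\sinh r\sin\alpha
 =\sqrt{\sinh^2r-(e^\rho-\cosh r)^2}=\frac{e^{\rho/2}}{a(\rho)} .
\]
Squaring $|w-\cosh(r/2)|=\sinh(r/2)$ gives $|w|^2+1=2\cosh(r/2)\operatorname{Re}w$, which says that $\operatorname{Arg}w=\theta(\rho)$. Since $|w|^{-2s}=e^{-\rho/2}e^{-i\nu\rho}$, we obtain
\[
 \varphi_\nu(r)=\frac1\pi\int_{-r}^re^{-i\nu\rho}A(\rho)\,d\rho .
\]
This is \eqref{eq:mehler}, because $A$ is even.
\end{proof}

We need two properties of the weight $A$. Write
\[
 J(r)=\frac{r/2}{\sinh(r/2)}\lesssim(1+r)e^{-r/2}.
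\]

\begin{lemma}\label{lem:weight}
For $0\le\rho<r$ and $0\le b<r$,
\begin{gather}
 |A(\rho)|\le a(\rho)\le\frac{J(r)}{\sqrt{r^2-\rho^2}},\label{eq:size}\\
 |A(0)|+|A(b)|+\int_0^b|A'(\rho)|\,d\rho\le(3+\pi|B|)\,a(b).\label{eq:variation}
\end{gather}
\end{lemma}

\begin{proof}
For $k\ge1$ we have $r^{2k}-\rho^{2k}\ge(r^2-\rho^2)r^{2k-2}$. Summing the Taylor series of $\cosh$ gives
\[
 2\cosh r-2\cosh\rho\ge(r^2-\rho^2)\frac{2\cosh r-2}{r^2}=\frac{r^2-\rho^2}{J(r)^2},
\]
which proves \eqref{eq:size}. On $[0,b]$ the function $a$ is positive and increasing, while $\theta$ is decreasing with values in $(0,\pi/2)$. Hence $|A|\le a(b)$ and $|A'|\le a'+2|B|\,a(b)\,|\theta'|$ there. Integration gives \eqref{eq:variation}.
\end{proof}

\section{The Schr\"odinger kernel}\label{sec:kernel}

Insert \eqref{eq:mehler} into \eqref{eq:k}. Fubini's theorem applies by \eqref{eq:size} and the Gaussian factor. Since $\nu h_B(\nu)$ is even, the result is
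\begin{equation}\label{eq:reduction}
 k_\tau(r)=\frac1{2\pi^2}\int_0^rT_\tau[\nu h_B](\rho)\,A(\rho)\,d\rho ,\qquad r>0.
\end{equation}
The following estimate for such integrals serves for all fields.

\begin{proposition}\label{prop:key}
Let $B\in\mathbb R$, and let $h$ be a smooth function whose derivative is a Schwartz function. Then, for $r>0$,
\[
 \Bigl|\int_0^rT_\tau[\nu h](\rho)\,A(\rho)\,d\rho\Bigr|
 \lesssim\min\bigl\{|t|^{-1},\,(1+r)|t|^{-3/2}\bigr\}\,J(r).
\]
\end{proposition}

\begin{proof}
With $v=T_\tau[h]$ as in Lemma~\ref{lem:line}, we must estimate $\int_0^rv'A\,d\rho$. For $0\le b<r$, the bounds \eqref{eq:v} and \eqref{eq:size} give
\begin{equation}\label{eq:near}
\begin{aligned}
 \int_b^r|v'A|\,d\rho
 &\lesssim|t|^{-3/2}J(r)\int_b^r\frac{\rho+\min\{1,|t|^{1/2}\}}{\sqrt{r^2-\rho^2}}\,d\rho\\
 &\le|t|^{-3/2}J(r)\Bigl(\sqrt{r^2-b^2}+\frac\pi2\min\{1,|t|^{1/2}\}\Bigr).
\end{aligned}
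\end{equation}
The choice $b=0$ yields the bound $(1+r)|t|^{-3/2}J(r)$. If $r^2\le|t|$, it also yields the bound $|t|^{-1}J(r)$.

If $r^2>|t|$, take $b=\sqrt{r^2-|t|}$. Then \eqref{eq:near} is $\lesssim|t|^{-1}J(r)$. On $[0,b]$ we integrate by parts and use \eqref{eq:v}, \eqref{eq:variation} and \eqref{eq:size}:
\[
 \Bigl|\int_0^bv'A\,d\rho\Bigr|\le(3+\pi|B|)\,a(b)\,\|v\|_{L^\infty}
 \lesssim\frac{J(r)}{\sqrt{r^2-b^2}}\,|t|^{-1/2}=|t|^{-1}J(r).\qedhere
\]
\end{proof}

\subsection{Nonthreshold fields}

Let $B\notin\frac12+\mathbb Z$. Then $\cos2\pi B>-1$, so $h_B$ is smooth on $\mathbb R$, and
\[
 h_B'(\nu)=2\pi\,\frac{1+\cos(2\pi B)\cosh2\pi\nu}{(\cosh2\pi\nu+\cos2\pi B)^2}
\]
is a Schwartz function. Proposition~\ref{prop:key} with $h=h_B$ gives
\begin{equation}\label{eq:nonthreshold}
 |k_\tau(r)|\lesssim\min\bigl\{|t|^{-1},\,(1+r)|t|^{-3/2}\bigr\}\,J(r).
\end{equation}

\subsection{Threshold fields}

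Let $B\in\frac12+\mathbb Z$. Then $h_B(\nu)=\coth\pi\nu$, and therefore
\begin{equation}\label{eq:split}
 \nu h_B(\nu)=\nu\tanh\pi\nu+g(\nu),\qquad g(\nu)=\frac{2\nu}{\sinh2\pi\nu}.
\end{equation}
Proposition~\ref{prop:key} applies to the first term, with $h(\nu)=\tanh\pi\nu$. The function $g$ is a Schwartz function, so $|T_\tau[g]|\lesssim|t|^{-1/2}$ by \eqref{eq:vdc}. Moreover, $\int_0^r|A|\,d\rho\le\frac\pi2J(r)$ by \eqref{eq:size}. Hence
\begin{equation}\label{eq:threshold}
 |k_\tau(r)|\lesssim\Bigl(\min\bigl\{|t|^{-1},\,(1+r)|t|^{-3/2}\bigr\}+|t|^{-1/2}\Bigr)J(r).
\end{equation}

\section{Dispersive estimates}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M_B(t)$ be the power of $|t|$ that appears in the theorem. In all three cases, \eqref{eq:nonthreshold} and \eqref{eq:threshold} give
\[
 |k_{\varepsilon+it}(r)|\lesssim M_B(t)\,(1+r)^2e^{-r/2},\qquad r>0,
\]
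uniformly in $\varepsilon>0$. Fix $f\in C_c^\infty(\mathbb H)$. As $\varepsilon\downarrow0$, the left side of \eqref{eq:semigroup} tends to $e^{itE_*}e^{-itH_B}P_{ac}f$ in $L^2$ by the spectral theorem, and hence almost everywhere along a sequence. Since $|\Phi_B|=1$, for almost every $z$ we have
\begin{equation}\label{eq:pointwise}
 |e^{-itH_B}P_{ac}f(z)|\lesssim M_B(t)\int_{\mathbb H}\bigl(1+d(z,z')\bigr)^2e^{-d(z,z')/2}\,|f(z')|\,d\omega(z').
\end{equation}
The right side is $\lesssim M_B(t)\|f\|_{L^1}$, and the theorem follows by density.
\end{proof}

The two remarks below are not needed for Theorem~\ref{thm:main}.

\begin{remark}
The spatial factor in \eqref{eq:pointwise} is larger than those in \cite[Section~4]{GWZZ} by powers of $1+r$. It is still bounded and belongs to the Lorentz space $L^{q,1}(\mathbb H)$ for every $2<q<\infty$. This is all that the Kunze--Stein argument of \cite{AP} and \cite[Section~5]{GWZZ} requires of it. So \eqref{eq:pointwise} can also serve as the input for the Strichartz estimates of \cite[Corollary~1.2]{GWZZ}.
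\end{remark}

\begin{remark}
The resonant term found in \cite{GWZZ} at half-integer fields can be read off from \eqref{eq:split}. Write $g(\nu)=\int e^{-i\nu y}\gamma(y)\,dy$ with $\gamma$ a Schwartz function. Since $|e^{-\zeta}-1|\le|\zeta|$ for $\operatorname{Re}\zeta\ge0$,
\[
 T_\tau[g](\rho)=\sqrt{\frac\pi\tau}\int_{\mathbb R}e^{-(\rho-y)^2/(4\tau)}\gamma(y)\,dy
 =\sqrt{\frac\pi\tau}\,g(0)+O\bigl((1+\rho^2)|t|^{-3/2}\bigr).
\]
Here $g(0)=1/\pi$, and $\int_0^rA\,d\rho=\frac\pi2\varphi_0(r)$ by \eqref{eq:mehler}. Together with \eqref{eq:reduction} and Proposition~\ref{prop:key}, this gives
\[
 k_\tau(r)=\frac{\varphi_0(r)}{4\pi\sqrt{\pi\tau}}+O\bigl(|t|^{-3/2}(1+r)^2J(r)\bigr),\qquad B\in\tfrac12+\mathbb Z,
\]
uniformly in $\varepsilon$. As $\varphi_0(0)=1$, the rate $|t|^{-1/2}$ cannot be improved at these fields.
\end{remark}

\end{document}
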